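\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1} }{\hfill$\Box$\bigskip}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\jj}{\mathbf{j}}
\begin{document}

\title{\textbf{The $A_\alpha$-spectral Tur\'an theorem\\ for every nonbipartite graph}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a graph with chromatic number $r+1\ge3$, and let $\Lambda_\alpha(n)$ be the maximum spectral radius of $\alpha D(G)+(1-\alpha)A(G)$ over the $F$-free graphs $G$ of order $n$. Nikiforov found $\Lambda_\alpha(n)$ for $F=K_{r+1}$, and discovered a change of behavior at $\alpha=1-1/r$.

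We extend his trichotomy to every $F$ and every $\alpha\in[0,1)$. Below $1-1/r$, we tie the second term of $\Lambda_\alpha(n)$ to the Tur\'an number of $F$. Above $1-1/r$, we determine $\Lambda_\alpha(n)$ to within $O(1/n)$. At $1-1/r$, the difference $\Lambda_\alpha(n)-\alpha n$ either converges or has order at least $\sqrt n$. For color-critical $F$ we locate, to within $O(n^{-2})$, the point at which the Tur\'an graph stops being extremal. We also find a second threshold, beyond which the vertex cover number of $F$ governs the extremal graphs.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $A(G)$ and $D(G)$ be the adjacency matrix and the degree matrix of a graph $G$. In \cite{Nik17}, Nikiforov introduced the matrices
\[
A_\alpha(G):=\alpha D(G)+(1-\alpha)A(G),
\]
and asked for the maximum $\Lambda_\alpha(n)$ of their spectral radius over the $F$-free graphs of order $n$. He solved the case $F=K_{r+1}$: the Tur\'an graph wins if $\alpha<1-1/r$, a complete split graph wins if $\alpha>1-1/r$, and all complete $r$-partite graphs tie at $\alpha=1-1/r$.

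For general $F$ with $\chi(F)=r+1\ge3$, Wu, Lu and Kang \cite{WLK} proved that $\Lambda_\alpha(n)=(1-1/r+o(1))n$ if $\alpha\le1-1/r$. They also showed that the Tur\'an graph is extremal if $F$ is color-critical, $\alpha<1-1/r$ is fixed, and $n$ is large. For $\alpha\ge1-1/r$, the finer results that we know of concern particular graphs $F$. This range includes the signless Laplacian problem for all $3$-chromatic graphs.

In this paper we treat all nonbipartite $F$ and all $\alpha\in[0,1)$. Theorem \ref{tmain} gives the second term of $\Lambda_\alpha(n)$ in each of the three regimes; in particular,
\[
\Lambda_\alpha(n)=\alpha n+c_\alpha(F)+O(1/n)\qquad\text{if }\alpha>1-1/r,
\]
where $c_\alpha(F)$ is the maximum eigenvalue in a family of matrices that does not depend on $n$. Theorems \ref{tcrit} and \ref{tsplit} find the ranges of $\alpha$ in which the two extremal structures of Nikiforov persist. For cliques these ranges meet, but in general there is a gap between them, in which new extremal graphs appear.

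The proofs start from the identity
\begin{equation}\label{id}
A_\alpha(G)+A_\alpha(\overline G)=(\alpha n-1)I+(1-\alpha)J,
\end{equation}
where $J$ is the all-ones matrix. It converts the problem into one about a quadratic form that is additive under joins.

Section \ref{snot} fixes the notation. Section \ref{sbas} develops the consequences of (\ref{id}), and Section \ref{sflat} deals with vectors whose entries are all small. The main theorems are stated and proved in Section \ref{sext}, and Section \ref{sexa} contains examples.

\section{Notation and preliminaries}\label{snot}

Throughout, $F$ is a fixed graph of order $f$ with $\chi(F)=r+1\ge3$, and
\[
\rho:=1-1/r,\qquad \beta:=1/(1-\alpha).
\]
We write:

- $\lambda(M)$ for the largest eigenvalue of $M$, and $\lambda_\alpha(G)$ for $\lambda(A_\alpha(G))$;

- $v(G)$, $e(G)$, $\Delta(G)$, $\omega(G)$ for the order, size, maximum degree and clique number of $G$, and $\Gamma(v)$, $d(v)$ for the neighborhood and degree of a vertex $v$;

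- $T_r(n)$ for the Tur\'an graph, $K_j(t)$ for $T_j(jt)$, and $S_{n,k}$ for $K_k\vee\overline K_{n-k}$;

- $\tau=\tau(F)$ for the vertex cover number of $F$, and $\sigma=\sigma(F)$ for the least size of a color class in a proper $\chi(F)$-coloring of $F$;

- $\ex(n,F)$ for the Tur\'an number of $F$, and $m$ for $\ex(n,F)-e(T_r(n))$.\medskip

Thus $\sigma=1$ if and only if deleting some vertex lowers $\chi(F)$. We call $F$ \emph{color-critical} if deleting some edge does so; then $\sigma=1$ as well. An $F$-free graph $G$ of order $n$ is \emph{$\alpha$-extremal} if $\lambda_\alpha(G)=\Lambda_\alpha(n)$.

For a vector $\x$ indexed by vertices, $|\x|$ is the sum of its entries and $\|\x\|$ is its Euclidean norm. For a vertex set $S$, we write $\x_S$ for the restriction of $\x$ to $S$, and call $\x(S):=|\x_S|$ the \emph{weight} of $S$. The weight of a pair $uv$ is $x_ux_v$. A \emph{weighting} is a nonnegative vector with $|\x|=1$, and a \emph{Perron weighting} is a weighting that is an eigenvector to $\lambda_\alpha(G)$. Asymptotic statements refer to sequences of graphs with $n\to\infty$. A sequence of nonnegative vectors is \emph{flat} if its largest entry tends to $0$.

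We shall use the following result of Nikiforov \cite{Nik17}.\medskip

\textbf{Theorem N} \emph{Among the $K_{r+1}$-free graphs of order $n\ge r$, the maximum of $\lambda_\alpha$ is attained only by $T_r(n)$ if $0\le\alpha<\rho$, and only by $S_{n,r-1}$ if $\rho<\alpha<1$. If $\alpha=\rho$, it equals $\rho n$ and is attained precisely by the complete $r$-partite graphs.}\medskip

We also use $\lambda_\alpha(G)\ge2e(G)/n$, which gives $\lambda_\alpha(T_r(n))\ge\rho n-r/(4n)$. Next we recall the removal lemma \cite{EFR}, combined with the Erd\H{o}s--Stone and Erd\H{o}s--Simonovits theorems \cite{ES,Sim}.\medskip

\textbf{Theorem ES} \emph{Let $F'$ be fixed with $\chi(F')=\ell+1\ge2$. A graph of order $N$ with $o(N^{v(F')})$ copies of $F'$ has at most $(1-1/\ell+o(1))N^2/2$ edges. If it has $(1-1/\ell-o(1))N^2/2$ edges, it can be made $\ell$-partite by deleting $o(N^2)$ edges.}\medskip

Finally, we need the Motzkin--Straus inequality $\langle A(G)\x,\x\rangle\le1-1/\omega(G)$ for weightings $\x$ \cite{MS}, and the Caro--Wei inequality in the form $\sum_v1/(n-d(v))\le\omega(G)$; see \cite{AS}.

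\section{Basic properties of joins}\label{sbas}

\subsection{An additive quadratic form}

Set
\[
P_G(\x):=\langle A(G)\x,\x\rangle,\quad L_G(\x):=\sum_{uv\in E(G)}(x_u-x_v)^2,\quad q_\ell(\x):=P_G(\x)-\Big(1-\frac1\ell\Big)|\x|^2 .
\]
The form $R_G(\x):=\langle(I+A_\alpha(\overline G))\x,\x\rangle$ has the two expressions
\begin{equation}\label{R}
R_G(\x)=\|\x\|^2+\sum_{uv\in E(\overline G)}\big(\alpha x_u^2+2(1-\alpha)x_ux_v+\alpha x_v^2\big)=|\x|^2-P_G(\x)+\alpha L_{\overline G}(\x).
\end{equation}
In particular, $R_{H\vee G'}(\y,\z)=R_H(\y)+R_{G'}(\z)$. By (\ref{id}), a graph $G$ of order $n$ satisfies
\begin{equation}\label{ray}
\mu:=\lambda_\alpha(G)-\alpha n=\max_{\x\ne0}\frac{|\x|^2/\beta-R_G(\x)}{\|\x\|^2}.
\end{equation}
If $\x$ is a Perron weighting, then it attains this maximum, and so
\begin{equation}\label{sub}
(\lambda_\alpha(G)-\rho n)\|\x\|^2=q_r(\x)-(\rho-\alpha)(n\|\x\|^2-1)-\alpha L_{\overline G}(\x).
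\end{equation}
Its eigenequations read
\begin{equation}\label{eeq}
\big(\mu+\alpha(n-d(v))\big)x_v=(1-\alpha)\,\x(\Gamma(v)).
\end{equation}

\subsection{Admissible pairs}

Let $H$ be a graph with at least one vertex, and let $j\ge1$. Call $(H,j)$ \emph{admissible} if $H\vee K_j(f)$ is $F$-free; the join of $H$ with any $j$-partite graph is then $F$-free. For $j<\beta$, define
\begin{align*}
c_\alpha(H,j)&:=\lambda\Big(A_\alpha(H)+\Big(\frac1{\beta-j}-\frac1\beta\Big)J\Big)-\alpha v(H)\\
&\phantom{:}=\max_{\y\ne0}\frac{|\y|^2/(\beta-j)-R_H(\y)}{\|\y\|^2}.
\end{align*}
The matrix here is positive, so the maximum is attained at a positive vector. For example, $c_\alpha(K_s,j)=s/(\beta-j)-1$.

An admissible pair has $j\le r$, and $j\le r-1$ if $\sigma=1$. Let $I_F:=[\rho,1)$ if $\sigma=1$, and $I_F:=(\rho,1)$ otherwise. For $\alpha\in I_F$ all admissible pairs have $j<\beta$, and we set
\[
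c_\alpha(F):=\sup\{c_\alpha(H,j):(H,j)\text{ is admissible}\}.
\]
An admissible pair that attains the supremum is called \emph{optimal}.

\begin{proposition}\label{pc}
Let $1\le j<\beta$ and $c:=c_\alpha(H,j)$.

(a) $\lambda_\alpha(H\vee T_j(n-v(H)))\ge\alpha n+c-O(1/n)$, locally uniformly in $\alpha$.

(b) $c_\alpha(H\vee K_1,j)>c$.

(c) If $j\ge2$ and $c_\alpha(H\vee H',j-1)\le c$, then $|\uu|^2-R_{H'}(\uu)\le c\|\uu\|^2$ for all $\uu\ge0$.

(d) The function $(\beta-1)(c_\alpha(H,j)+1)$ is strictly decreasing in $\alpha$, unless $j=1$ and $H$ is complete, in which case it equals $v(H)$.
\end{proposition}

\begin{proof}
Let $\y$ be a positive maximizer with $|\y|=\beta-j$, so that $\beta-j-R_H(\y)=c\|\y\|^2$.

(a) Let $\z$ spread weight $1$ evenly over each class of the Tur\'an graph. Then $R(\z)=j$ and $\|\z\|^2=O(1/n)$. At $(\y,\z)$, the quotient (\ref{ray}) equals $c\|\y\|^2/(\|\y\|^2+\|\z\|^2)$.

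(b) Give the new vertex a small weight $\varepsilon>0$. The numerator gains $2\varepsilon-O(\varepsilon^2)$, and the denominator gains $\varepsilon^2$.

(c) Scale $\uu$ so that $|\uu|=1$. The vector $(\y,\uu)$ gives
\[
\beta-j+1-R_H(\y)-R_{H'}(\uu)\le c(\|\y\|^2+\|\uu\|^2),
\]
which is the required inequality.

(d) The function is the maximum, over positive unit vectors $\uu$, of
\[
\frac{\beta-1}{\beta-j}|\uu|^2-(\beta-1)\langle A_\alpha(\overline H)\uu,\uu\rangle .
\]
The inner product is nonnegative and nondecreasing in $\alpha$, so both terms are nonincreasing. The first is strictly decreasing if $j\ge2$, and the second is so if $\overline H$ has an edge.
\end{proof}

The next proposition compares admissible pairs with the Tur\'an number. The set $\mathcal M$ in its proof is essentially the decomposition family of Simonovits.

\begin{proposition}\label{pm}
If $(H,r-1)$ is admissible and $v(H)\le n$, then $e(H)=O(1+m/n)\,v(H)$, with a constant that depends only on $F$. If $\sigma=1$, then $\Delta(H)<f$.
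\end{proposition}

\begin{proof}
The last assertion holds because $K_{1,f}\vee K_{r-1}(f)=K_1\vee K_r(f)$.

Put $s:=v(H)$ and $N:=\lceil n/r\rceil$. If $s>N$, some subgraph of order $N$ retains a constant fraction of the average degree of $H$, so we may assume that $s\le N$. Let $\mathcal M$ be the set of graphs $M$ of order at most $f$ with $F\subset M\vee K_{r-1}(f)$. Since $H$ is $\mathcal M$-free, each $M\in\mathcal M$ has a component of which $H$ contains fewer than $f$ disjoint copies. Deleting $O(1)$ vertices, we obtain a graph $H'$ that contains none of these components and has $e(H')\ge e(H)-O(s)$.

If $H'$ has no vertices, we are done. Otherwise none of these components is $K_1$, so every disjoint union of copies of $H'$ and isolated vertices is $\mathcal M$-free. Placing $\lfloor N/s\rfloor$ copies of $H'$ in a largest class of $T_r(n)$, we get $m\ge e(H')n/(2rs)$.
\end{proof}

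\section{Flat weightings}\label{sflat}

Lemma \ref{lw} is a weighted form of Theorem ES. Such results, with the same blow-up argument, are due to Li \cite{Li}; we include the proof of the version that we need.

\begin{lemma}\label{lw}
Let $F'$ be fixed with $\chi(F')=\ell+1\ge2$, let $G$ be $F'$-free, and let $\x$ be a flat weighting. Then $q_\ell(\x)\le o(1)$. If $q_\ell(\x)\ge-o(1)$, there is a partition $V(G)=X_1\cup\dots\cup X_\ell$ such that:

- each class has weight $1/\ell+o(1)$;

- the edges inside classes and the nonedges between classes have total weight $o(1)$;

- if $v\in X_i$, then $\x(\Gamma(v)\cap X_i)\le\x(\Gamma(v)\cap X_{i'})$ for all $i'$.
\end{lemma}

\begin{proof}
Choose $N$ with $v(G)/N\to0$, and blow up each vertex $v$ to an independent set of size $\lfloor Nx_v\rfloor$. The blow-up has $(P_G(\x)+o(1))N^2/2$ edges. Every copy of $F'$ in it meets one of these sets twice, so there are $o(N^{v(F')})$ copies. Theorem ES gives the first assertion.

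If $q_\ell(\x)\ge-o(1)$, it also gives an $\ell$-partition of the blow-up with $o(N^2)$ edges inside classes. Assign the vertices of $G$ to the classes independently, with probabilities given by the way their sets are divided (arbitrarily, if a set is empty). The expected weight $a$ of the edges inside classes is $o(1)$. Take a partition that minimizes $a$, placing the vertices of weight zero so that the third property holds for them too. If $b$ is the weight of the nonedges between classes, then
\[
P_G(\x)=1-\sum_i\x(X_i)^2+2a-2b.
\]
As $\sum_i\x(X_i)^2\ge1/\ell$, the first two properties follow.
\end{proof}

We now clean up this partition in the manner of the stability method of Simonovits \cite{Sim}. For a recent unweighted spectral version, see \cite{CJZZ2}.

\begin{lemma}\label{ls}
In the setting of Lemma \ref{lw}, let $\ell\ge2$ and $q_\ell(\x)\ge-o(1)$. Put $t:=v(F')$ and fix $\eta$ with $0<\eta<1/(10\ell t)$. For large $n$ there is a partition $V(G)=B\cup W\cup U$, where $U=V_1\cup\dots\cup V_\ell$, with the following properties.

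(a) $\x(V_i)=1/\ell+o(1)$ for all $i$, and $q_\ell(\x)\le q_\ell(\x_{W\cup U})-\eta\,\x(B)$.

(b) $|W|=O_\eta(1)$, and $W=\varnothing$ if $\sigma(F')=1$. Fewer than $\sigma(F')$ vertices of $G$ satisfy $\x(\Gamma(v))\ge1-\eta$.

(c) If $v\in U$, then $\x(\Gamma(v))$ is within $2\eta$ of $1-1/\ell$.

(d) Let $G^*$ be obtained from $G[U]$ by adding any number of new vertices to each class $V_i$, and joining each new vertex to all vertices, old and new, of the other classes. Then every subgraph of $G^*$ of order at most $t$ is isomorphic to a subgraph of $G$.
\end{lemma}

\begin{proof}
Take $X_1,\dots,X_\ell$ from Lemma \ref{lw}, and observe:\smallskip

$(*)$ \emph{If sets $Y_i\subset X_i$ have weights bounded away from $0$, then $G$ contains a $K_\ell(t)$ whose $i$th class lies in $Y_i$.}\smallskip

\noindent Indeed, sample $t$ vertices from each $Y_i$ independently, with probabilities proportional to $\x$. A repeated vertex or a missing edge has probability $o(1)$.

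Let $B$ be the set of vertices with $\x(\Gamma(v))\le1-1/\ell-\eta$. Let $W$ consist of the other vertices whose neighbors in their own class have weight greater than $\eta$, and put $V_i:=X_i\setminus(B\cup W)$. Each vertex of $B$ has nonneighbors of weight at least $\eta-o(1)$ outside its class. Hence Lemma \ref{lw} gives $\x(B\cup W)=o(1)$. Moreover,
\[
q_\ell(\x)-q_\ell(\x_{W\cup U})=2\sum_{v\in B}x_v\Big(\x(\Gamma(v))-1+\frac1\ell\Big)-q_\ell(\x_B)\le-2\eta\,\x(B)+\x(B)^2 .
\]
This proves (a), and (c) follows from the definitions.

A vertex of $U$ has nonneighbors of weight at most $3\eta$ outside its class. Let $S$ be the set of old vertices of a subgraph as in (d), and let $Y_i$ be the set of vertices of $V_i\setminus S$ that are adjacent to all of $S\setminus V_i$. Then $\x(Y_i)\ge1/\ell-3t\eta-o(1)$. By $(*)$, the new vertices can be replaced by vertices of the sets $Y_i$, proving (d).

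Since $F'\subset\overline K_{\sigma(F')}\vee K_\ell(t)$, assertion $(*)$ shows that no $\sigma(F')$ vertices have a common neighborhood of weight bounded away from $0$ in every $X_i$. This gives the last part of (b). Each vertex of $W$ has neighbors of weight greater than $\eta$ in every $X_i$, so $W=\varnothing$ if $\sigma(F')=1$.

Finally, suppose that $W$ contains $K:=\lceil2t\eta^{-\ell}\rceil$ vertices. Sample one vertex from each $X_i$. On average, at least $2t$ of the $K$ vertices are adjacent to the whole sample, so at least $t$ of them are so with probability at least $t/K$. Hence some fixed $t$ of them are adjacent to the whole sample with probability at least $t/\big(K\binom Kt\big)$. Their common neighborhood then has weight bounded away from $0$ in every $X_i$, a contradiction.
\end{proof}

Write $G_i:=G[V_i]$. The pairs between different classes of $U$ have total weight at most $(1-1/\ell)\x(U)^2/2$, and therefore
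\begin{equation}\label{qU}
q_\ell(\x_U)\le\sum_iP_{G_i}(\x_{V_i}).
\end{equation}
Also, expanding $q_\ell(\x_W+\x_U)$ and using (a), we get
\begin{equation}\label{qW}
q_\ell(\x)\le q_\ell(\x_U)+\frac2\ell\,\x(W)+\x(W)^2 .
\end{equation}
If $W=\varnothing$, then (\ref{R}), (\ref{qU}) and (\ref{qW}) give
\begin{equation}\label{parts}
\frac{|\x|^2}\ell-R_G(\x)=q_\ell(\x)-\alpha L_{\overline G}(\x)\le\sum_i\Big(|\x_{V_i}|^2-R_{G_i}(\x_{V_i})\Big).
\end{equation}
When $F'=F$, part (d) says that $G^*$ is $F$-free. In particular, each pair $(G_i,r-1)$ is then admissible.

\section{The spectral extremal problem}\label{sext}

\subsection{Arbitrary forbidden graphs}

The estimate $\Lambda_\alpha(n)=(\rho+o(1))n$ was proved for $\alpha=0$ by Nikiforov \cite{Nik09a}, for $\alpha=1/2$ by Zheng, Li and Su \cite{ZLS}, and for $\alpha\le\rho$ in \cite{WLK}. Sharper results are known for $\alpha=0$, and for $\alpha=1/2$ with $r\ge3$, under additional hypotheses on $F$; see, e.g., \cite{Byr,CJZZ1,CJZZ2}. For $\alpha=1/2$ and $r=2$, several particular graphs have been settled, among them odd cycles \cite{FNP,Yua}, disjoint triangles \cite{Zen} and odd wheels \cite{WM}. The following theorem needs no hypothesis on $F$.

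\begin{theorem}\label{tmain}
Let $\chi(F)=r+1\ge3$ and fix $\alpha\in[0,1)$.

(i) If $\alpha<1-1/r$, then
\[
\Lambda_\alpha(n)=\frac{2\,\ex(n,F)}n+O(1)+o(m/n).
\]
If $\sigma=1$, both error terms can be replaced by $o(1)$.

(ii) If $\alpha>1-1/r$, then an optimal pair exists, and
\[
\Lambda_\alpha(n)=\alpha n+c_\alpha(F)+O(1/n).
\]
For large $n$, every $\alpha$-extremal graph is a join $H\vee G'$, where $v(H)=O(1)$, some pair $(H,j)$ is optimal, and $G'$ is $(K_1\vee K_j(f))$-free.

(iii) Let $\alpha=1-1/r$. If $\sigma=1$, then $c_\alpha(F)$ is finite, and
\[
c_\alpha(F)-o(1)\le\Lambda_\alpha(n)-\alpha n\le c_\alpha(F)+O(1/n).
\]
If $\sigma\ge2$, then $\Lambda_\alpha(n)-\alpha n=\Theta(\sqrt n+m/n)$, and
\[
\Lambda_\alpha(n)=\alpha n+\frac{\sqrt{(\sigma-1)n}}r+O(1+m/n).
\]
\end{theorem}

Weightings that are not flat are handled by the next lemma. We let $\alpha$ vary in it, since this will be needed later.

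\begin{lemma}\label{lcore}
Let $\alpha_n\to\alpha$, with all these numbers in $I_F$. Let $G$ be $\alpha_n$-extremal, with Perron weighting $\x$. If $\alpha>\rho$, then $\x$ is not flat.

If $\x$ is not flat, there is a pair $(H,j)$, optimal for $\alpha$, such that along a subsequence $G=H\vee G'$ and $G'$ is $(K_1\vee K_j(f))$-free. Moreover, $\z:=\x_{V(G')}$ is flat, $|\z|\to j/\beta$, and $q_j(\z)\to0$.
\end{lemma}

\begin{proof}
Put $\mu:=\lambda_{\alpha_n}(G)-\alpha_nn$. The star is $F$-free, so $\mu\ge-\alpha_n$. If $\x$ is flat, then $\|\x\|\to0$, and (\ref{R}), (\ref{ray}) and Lemma \ref{lw} give
\[
-o(1)\le\mu\|\x\|^2\le P_G(\x)-\alpha_n\le\rho-\alpha+o(1).
\]
Thus $\alpha=\rho$, proving the first assertion.

Suppose that $\x$ is not flat, and label the vertices so that $x_1\ge x_2\ge\cdots$. Pass to a subsequence along which each $x_i$ tends to a limit $\xi_i$, with $\xi_1>0$, and the adjacency of each two labels is eventually constant. Since $\alpha_n\ge1/2$, equation (\ref{eeq}) shows that the vertex $i$ has degree at most $1/x_i$ in $\overline G$. If all $\xi_i$ were positive, each vertex of the infinite limit graph would have finitely many nonneighbors. We could then choose a $K_f$ greedily, which is impossible. So there is a last index $h$ with $\xi_h>0$.

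Let $H:=G[\{1,\dots,h\}]$ and $\xi:=(\xi_1,\dots,\xi_h)$. Let $Z$ be the common neighborhood of $V(H)$, and let $Y$ be the set of the remaining vertices. Then $|Y|=O(1)$, the vector $\z:=\x_Z$ is flat, $|\z|\to b:=1-|\xi|$, and $\|\x\|\to\|\xi\|$.

The pair $(H,1)$ is admissible; let $j$ be the largest integer for which $(H,j)$ is admissible. Then $G[Z]$ is $K_{j+1}(f)$-free, so $q_j(\z)\le o(1)$. This is trivial if $b=0$, and follows from Lemma \ref{lw} otherwise. Each vertex of $Y$ has a nonneighbor in $H$, so (\ref{R}) gives
\[
R_G(\x)\ge R_H(\xi)+\frac{b^2}j-q_j(\z)+\alpha|Y|\xi_h^2-o(1).
\]
By (\ref{ray}) and the definition of $c_\alpha(H,j)$,
\[
\mu\|\x\|^2\le c_\alpha(H,j)\|\xi\|^2-\Big(\frac{|\xi|^2}{\beta-j}+\frac{b^2}j-\frac1\beta\Big)+q_j(\z)-\alpha|Y|\xi_h^2+o(1).
\]
By the Cauchy--Schwarz inequality, the bracket is nonnegative and vanishes only if $b=j/\beta$. On the other hand, Proposition \ref{pc}(a) gives $\liminf\mu\ge c_\alpha(F)\ge c_\alpha(H,j)$. Therefore $(H,j)$ is optimal, $b=j/\beta$, $q_j(\z)\to0$, and $Y$ is eventually empty.

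By Proposition \ref{pc}(b), the pair $(H\vee K_1,j)$ is not admissible. Hence $G':=G[Z]$ contains no $K_1\vee K_j(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}]
Let $G$ be $\alpha$-extremal with Perron weighting $\x$, and put $\lambda:=\lambda_\alpha(G)$ and $\mu:=\lambda-\alpha n$.\medskip

\emph{Proof of (i).} The bound $\lambda\ge2\ex(n,F)/n$ is immediate. Thus $\mu$ has order $n$, and (\ref{eeq}) gives $x_v=O(1/n)$ for all $v$. Now (\ref{sub}) and Lemma \ref{lw} imply that
\[
q_r(\x)\to0,\qquad n\|\x\|^2\to1,\qquad\lambda=(\rho+o(1))n .
\]
Hence $\sum_v|x_v-1/n|\le(n\|\x\|^2-1)^{1/2}=o(1)$, and so $|S|=n\,\x(S)+o(n)$ uniformly over vertex sets $S$.

Apply Lemma \ref{ls} with $F'=F$ and a small $\eta$. For $v\in U$, part (c) gives $\x(\Gamma(v))=\rho+O(\eta)$, and so $d(v)=(\rho+O(\eta))n$. Thus, by (\ref{eeq}), there is a constant $K$, independent of $\eta$, such that
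\[
|n^2x_ux_v-1|\le K\eta\qquad\text{for all }u,v\in U.
\]
We take $\eta<1/K$.

Let $a:=\sum_ie(G_i)$, and let $b$ be the number of nonedges between different classes $V_i$. Since $|V_i|=n/r+o(n)$, we can give the classes the sizes of those of $T_r(n)$ by deleting $o(n)$ random vertices and adding new vertices as in part (d). The resulting graph is $F$-free, and on average $(1-o(1))a$ edges inside classes survive. Hence $m\ge(1-o(1))a-b$, and
\[
q_r(\x_U)\le\frac2{n^2}\big((1+K\eta)a-(1-K\eta)b\big)\le\frac2{n^2}(m+3K\eta a).
\]
Using (\ref{sub}), (\ref{qW}) and $\|\x\|^2\ge1/n$, we obtain
\[
\lambda\le\frac{2\,\ex(n,F)}n+\frac{6K\eta a}n+O(|W|+1/n).
\]

Consider the average degrees of the graphs $H$ for which $(H,r-1)$ is admissible. If they are bounded, then $a=O(n)$, and the error is $O(1)$. If $\sigma=1$, they are bounded and $W=\varnothing$, so the error is $o(1)$, as $\eta$ is arbitrary. If they are unbounded, Proposition \ref{pm} gives $m/n\to\infty$ and $a=O(m)$, so the error is $o(m/n)$.\medskip

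\emph{Proof of (ii), and of (iii) for $\sigma=1$.} Put $c:=c_\alpha(F)$. The assertions on optimal pairs and on the structure of $G$ in (ii) follow from Lemma \ref{lcore}, applied to a putative sequence of counterexamples. The lower bounds follow from Proposition \ref{pc}(a). It remains to show that $c$ is finite and that every subsequence has a further subsequence along which $\mu\le c+O(1/n)$.

Suppose first that $\x$ is not flat. Take $H,j,G',\z$ from Lemma \ref{lcore}, and put $\y:=\x_{V(H)}$. Then $c=c_\alpha(H,j)$ is finite. Since $1/\beta\le|\y|^2/(\beta-j)+|\z|^2/j$, equation (\ref{ray}) gives
\begin{equation}\label{two}
\mu\|\x\|^2\le c\|\y\|^2+\Big(\frac{|\z|^2}j-R_{G'}(\z)\Big).
\end{equation}

If $j=1$, then $\Delta(G')<f$, so the bracket is at most $P_{G'}(\z)\le f\|\z\|^2$. By (\ref{eeq}), all entries of $\z$ are $O(1/n)$, whereas $\|\y\|$ is bounded away from $0$. Hence $\mu\le c+O(1/n)$.

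If $j\ge2$, apply Lemma \ref{ls} to $G'$ and $\z/|\z|$, with $F'=K_1\vee K_j(f)$. Then $W=\varnothing$. By part (d), each pair $(H\vee G_i,j-1)$ is admissible, and so is $(H\vee K_1,j-1)$. Proposition \ref{pc}(c) with $H'=K_1$ gives $c\ge0$. With $H'=G_i$, it shows, via (\ref{parts}), that the bracket in (\ref{two}) is at most $c\|\z\|^2$. Hence $\mu\le c$.

Suppose now that $\x$ is flat. Then $\alpha=\rho$ and $\sigma=1$. Theorem N gives $\mu\ge0$, so $q_r(\x)\ge0$ by (\ref{sub}). Apply Lemma \ref{ls} with $F'=F$. Here $\beta=r$ and $W=\varnothing$, so (\ref{ray}) and (\ref{parts}) give
\[
\mu\|\x\|^2\le\sum_ic_\rho(G_i,r-1)\|\x_{V_i}\|^2 .
\]
We have $c_\rho(G_i,r-1)\le c$, and also $c_\rho(G_i,r-1)\le\Delta(G_i)<f$. As $c\ge c_\rho(K_1,r-1)=0$, it follows that $\mu\le\min\{c,f\}$. Proposition \ref{pc}(a) now shows that $c\le f$.\medskip

\emph{Proof of (iii) for $\sigma\ge2$.} Put $p:=\sigma-1$. The graph $\overline K_p\vee T_r(n-p)$ is $F$-free. Spread weight $s:=\sqrt{p/n}$ evenly over $\overline K_p$, and weight $1/r$ evenly over each of the other classes. The quotient (\ref{ray}) becomes
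\[
\frac{2s/r-\rho s^2}{2/n+O(n^{-2})}=\frac{\sqrt{pn}}r-O(1).
\]
This is a lower bound on $\mu$, and so is $2\ex(n,F)/n-\rho n=2m/n-O(1/n)$. It remains to prove that $\mu\le\sqrt{pn}/r+O(1+m/n)$.

By (\ref{eeq}), we have $x_v\le1/\mu=O(n^{-1/2})$, so $\x$ is flat. By (\ref{sub}), we have $q_r(\x)\ge\mu\|\x\|^2>0$. Apply Lemma \ref{ls} with $F'=F$ and $\eta$ depending only on $F$. Let $W_0$ be the set of vertices with $\x(\Gamma(v))\ge1-\eta$. Then $W_0\subset W$, $|W_0|\le p$, and $w:=\x(W_0)=O(n^{-1/2})$.

If $v\notin W_0$, the Cauchy--Schwarz inequality gives $\eta^2\le(n-d(v))\|\x\|^2$, and so (\ref{eeq}) gives $x_v\le\|\x\|^2/\eta^2$. Proposition \ref{pm} applies to every subgraph of $G_i$, so $G_i$ has an orientation with all outdegrees $O(1+m/n)$. Hence $P_{G_i}(\x_{V_i})=O(1+m/n)\|\x\|^2$. Since $\x(W)^2\le|W|\,\|\x\|^2$, inequalities (\ref{qU}) and (\ref{qW}) yield
\[
\mu\|\x\|^2\le\frac{2w}r+O(1+m/n)\|\x\|^2 .
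\]
Finally,
\[
\|\x\|^2\ge\frac{w^2}p+\frac{(1-w)^2}n\ge\frac{2w(1-w)}{\sqrt{pn}},
\]
so $2w/r\le(\sqrt{pn}/r+O(1))\|\x\|^2$, and the proof is complete.
\end{proof}

\subsection{The range of the Tur\'an graph}

If $F$ is not color-critical, an edge can be added to $T_r(n)$ without creating $F$, so $T_r(n)$ is never extremal for large $n$. If $F$ is color-critical, $T_r(n)$ is known to be extremal for each fixed $\alpha<\rho$ and large $n$ \cite{WLK}; the earlier cases $\alpha=0$ and $\alpha=1/2$ are in \cite{Nik09b} and \cite{ZLL}. The next theorem gives the full range, for all $\alpha$ at once.

\begin{theorem}\label{tcrit}
Let $F$ be color-critical. For $n\ge n_0(F)$ there is a number
\[
\theta_n=1-\frac1r-\frac{c_\rho(F)}n+O(n^{-2})
\]
such that $T_r(n)$ is the unique $\alpha$-extremal graph if $0\le\alpha<\theta_n$, and is not $\alpha$-extremal if $\theta_n<\alpha<1$.
\end{theorem}

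\begin{proof}
Put $T:=T_r(n)$ and $c:=c_\rho(F)\ge0$. Call $G$ a \emph{rival at $\alpha$} if it is an $F$-free graph of order $n$ that is not $r$-partite and satisfies $\lambda_\alpha(G)\ge\lambda_\alpha(T)$.\medskip

\textbf{Claim} \emph{There is $\varepsilon>0$ such that, for large $n$ and all $\alpha\le\rho$, every Perron weighting of a rival at $\alpha$ satisfies $\|\x\|^2\ge\varepsilon$ and $L_{\overline G}(\x)\le2$.}\medskip

Since $n\|\x\|^2-1=L_G(\x)+L_{\overline G}(\x)$, equation (\ref{sub}) gives
\begin{equation}\label{riv}
q_r(\x)-\rho L_{\overline G}(\x)\ge-\frac r{4n}\|\x\|^2 .
\end{equation}
As $q_r(\x)\le1/2\le\rho$, this implies that $L_{\overline G}(\x)\le2$.

Suppose that $\|\x\|\to0$ along a sequence of rivals, and apply Lemma \ref{ls} with $F'=F$. Then $W=\varnothing$, and part (d) shows that each $V_i$ is independent, because $F$ is color-critical. Hence $B$ contains a vertex $v$, and $q_r(\x)\le-\eta x_v$ by part (a) and (\ref{qU}).

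If $x_v\ge1/(4rn)$, the left side of (\ref{riv}) is at most $-\eta/(4rn)$. Otherwise, (\ref{eeq}) gives $\x(\Gamma(v))\le\beta\lambda_\alpha(G)x_v\le1/4$. Then $\sum_{u\notin\Gamma(v)}(x_u-x_v)\ge1/2$, and so $L_{\overline G}(\x)\ge1/(4n)$. Either case contradicts (\ref{riv}), and the claim is proved.\medskip

Let $G$ be a rival at $\alpha$, and let $\alpha<\alpha'\le\rho$. Using its Perron weighting at $\alpha$ as a test vector, we find that
\begin{equation}\label{slope}
\frac{\lambda_{\alpha'}(G)-\lambda_\alpha(G)}{\alpha'-\alpha}\ge\frac{L_G(\x)}{\|\x\|^2}=n-\frac{1+L_{\overline G}(\x)}{\|\x\|^2}\ge n-\frac3\varepsilon .
\end{equation}
The Perron weighting $\y$ of $T$ at $\alpha'$ is constant on classes, so $\|\y\|^2\le1/\lfloor n/r\rfloor$. Therefore
\[
\frac{\lambda_{\alpha'}(T)-\lambda_\alpha(T)}{\alpha'-\alpha}\le\frac{L_T(\y)}{\|\y\|^2}\le n-\lfloor n/r\rfloor .
\]
For large $n$ it follows that $\lambda_{\alpha'}(G)>\lambda_{\alpha'}(T)$.

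Let $\theta_n$ be the least $\alpha\in[0,\rho]$ at which a rival exists, and let $\theta_n:=\rho$ if there is none. The preceding paragraph and Theorem N show that $\theta_n$ separates the two ranges as stated.

If $\theta_n<\rho$, then Theorem \ref{tmain}(iii) and (\ref{slope}) give
\[
\rho n+c+O(1/n)\ge\Lambda_\rho(n)\ge\rho n-\frac r{4n}+(\rho-\theta_n)\Big(n-\frac3\varepsilon\Big).
\]
Hence $0\le\rho-\theta_n\le c/n+O(n^{-2})$, which finishes the proof if $c=0$.

If $c>0$, then for large $n$ the $\rho$-extremal graphs are rivals, by Theorems N and \ref{tmain}(iii). By the claim, their Perron weightings are not flat. Lemma \ref{lcore} provides an optimal pair, and so $\Lambda_\rho(n)\ge\rho n+c-O(1/n)$ by Proposition \ref{pc}(a). Since $L_G(\x)\le n\|\x\|^2$ for all $G$ and $\x$, and $T$ is $\theta_n$-extremal by continuity,
\[
\rho n\ge\lambda_{\theta_n}(T)=\Lambda_{\theta_n}(n)\ge\Lambda_\rho(n)-(\rho-\theta_n)n .
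\]
Thus $\rho-\theta_n\ge c/n-O(n^{-2})$.
\end{proof}

\subsection{The range of the split graph}

Put $k:=\tau-1$. The pair $(K_k,1)$ is admissible. Define
\[
\alpha^*(F):=\inf\{\alpha\in I_F:(K_k,1)\text{ is optimal}\},
\]
and let $e^*$ be the maximum size of a graph $G'$ of order $n-k$ for which $K_k\vee G'$ is $F$-free. Byrne, Desai and Tait \cite{BDT} obtained extremal graphs of a similar shape for certain families with linear Tur\'an number. For nonbipartite $F$ we have the following result.

\begin{theorem}\label{tsplit}
We have $1-1/r\le\alpha^*(F)\le1-1/\tau$. Let $\varepsilon>0$ and $n\ge n_0(F,\varepsilon)$. If $\alpha^*(F)+\varepsilon\le\alpha<1$, then every $\alpha$-extremal graph is a join $K_k\vee G'$ with
\[
\Delta(G')<f\qquad\text{and}\qquad e(G')\ge(1-3f/n)e^*\ge e^*-2f^2 .
\]
In this range, $S_{n,k}$ is $\alpha$-extremal if and only if deleting some edge of $F$ lowers its vertex cover number, and it is then the only $\alpha$-extremal graph.

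If $\alpha$ is fixed with $1-1/r<\alpha<\alpha^*(F)$, then for large $n$ no $\alpha$-extremal graph has $k$ vertices of degree $n-1$.
\end{theorem}

\begin{proof}
Since $F\subset K_\tau\vee\overline K_f$, every admissible pair satisfies
\begin{equation}\label{om}
\omega(H)+j\le\tau .
\end{equation}
Note that $\tau\ge r$, and that $\sigma=1$ if $\tau=r$; hence $1-1/\tau\in I_F$. For $\alpha=1-1/\tau$, the Motzkin--Straus inequality gives $R_H(\y)\ge|\y|^2/(\beta-j)$ for all $\y\ge0$. Thus $c_\alpha(H,j)\le0=c_\alpha(K_k,1)$, and so $\alpha^*(F)\le1-1/\tau$. By Proposition \ref{pc}(d), the pair $(K_k,1)$ is the only optimal pair for each $\alpha>\alpha^*(F)$.

Suppose that $\alpha_n\ge\alpha^*(F)+\varepsilon$, and that for infinitely many $n$ some $\alpha_n$-extremal graph $G$ has fewer than $k$ vertices of degree $n-1$. By Lemma \ref{lcore}, the numbers $\alpha_n$ have no limit point below $1$, so the corresponding values of $\beta$ tend to infinity. Applying (\ref{ray}) to $S_{n,k}$ and the indicator vector of $K_k$, we see that $G$ has $\mu\ge k/\beta-1$. Since $\x(\Gamma(v))\le1-x_v$, equation (\ref{eeq}) gives
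\[
\big(k+(\beta-1)(n-1-d(v))\big)x_v\le1 .
\]
Summing over $v$ and using the Caro--Wei inequality, we get
\[
1\le\frac{k-1}k+\frac2{\beta-1}\sum_v\frac1{n-d(v)}\le\frac{k-1}k+\frac{2f}{\beta-1},
\]
a contradiction. So the extremal graphs have the form $K_k\vee G'$.

Let $G''$ be any graph of order $N:=n-k$ for which $K_k\vee G''$ is $F$-free. Then $\Delta(G'')<f$, and in particular $e^*\le fn/2$. Let $\jj$ be the all-ones vector, and for $s>f$ set
\[
g_{G''}(s):=\langle(sI-A_\alpha(G''))^{-1}\jj,\jj\rangle=\sum_{i\ge0}\frac{\langle A_\alpha(G'')^i\jj,\jj\rangle}{s^{i+1}} .
\]
For $i\ge1$ the numerator is at most $2e(G'')f^{i-1}$, with equality if $i=1$. Hence
\[
\frac Ns+\frac{2e(G'')}{s^2}\le g_{G''}(s)\le\frac Ns+\frac{2e(G'')}{s(s-f)} .
\]
The eigenequations show that $\lambda=\lambda_\alpha(K_k\vee G'')$ satisfies
\[
\lambda-\alpha N-(k-1)=k(1-\alpha)^2g_{G''}(\lambda-\alpha k),
\]
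where the left side increases and the right side decreases in $\lambda$. So, if $K_k\vee G'$ is extremal, then $g_{G''}(s)\le g_{G'}(s)$ at $s:=\Lambda_\alpha(n)-\alpha k\ge n/3$. Taking $e(G'')=e^*$, we obtain $e(G')\ge(1-f/s)e^*$, as required.

The assertion about $S_{n,k}$ follows, since $e^*=0$ precisely when $F\subset K_k\vee(K_2\cup\overline K_{N-2})$, that is, when $F$ minus some edge has a vertex cover of size $k$.

Finally, fix $\alpha>\rho$, and suppose that infinitely many extremal graphs have $k$ vertices of degree $n-1$. By Theorem \ref{tmain}(ii), $\mu$ is bounded, so by (\ref{eeq}) the weights of these vertices are bounded away from $0$. They therefore belong to the graph $H$ of Lemma \ref{lcore}. By (\ref{om}), $(H,j)=(K_k,1)$, and so $\alpha\ge\alpha^*(F)$.
\end{proof}

\section{Some examples}\label{sexa}

\subsection{When the two ranges meet}

If $\tau=r$, as for cliques and for the books $K_r\vee\overline K_s$, then the proof of Theorem \ref{tsplit} gives $\alpha^*(F)=\rho$ and $c_\rho(F)=0$. If $F$ is color-critical and $\tau>r$, then
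\[
c_\rho(F)\ge c_\rho(K_{\tau-1},1)=\frac{\tau-r}{r-1}>0,
\]
so the Tur\'an graph ceases to be extremal strictly before $1-1/r$.

Let $F=C_{2k+1}$ with $k\ge2$, so that $\tau=k+1$. By \cite{FNP,Yua}, the graph $S_{n,k}$ is $1/2$-extremal for large $n$. Since $\lambda_{1/2}(S_{n,k})=n/2+k-1+o(1)$, we get $c_{1/2}(F)=k-1$ and $\alpha^*(F)=1/2$. Thus $T_2(n)$ is the unique extremal graph up to
\[
\theta_n=\frac12-\frac{k-1}n+O(n^{-2}),
\]
and $S_{n,k}$ is the unique extremal graph for all $\alpha\ge1/2+\varepsilon$, once $n\ge n_0(k,\varepsilon)$.

\subsection{When they do not}

One might expect that some optimal pair always has $H$ complete, at least for color-critical $F$. This is false. Let $F$ be obtained from $K_{r+1}$ by attaching $r+1$ pendant edges to each vertex. Then $F$ is color-critical and $\tau=r+1$.

A vertex cover of $F$ either contains the whole clique or has at least $2r+1$ vertices. Hence $(K_r(2),1)$ is admissible. For $r\le\beta<r+1$, the constant vector gives
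\[
c_\alpha(K_r(2),1)\ge\frac{2r}{\beta-1}-2=2c_\alpha(K_r,1)>c_\alpha(K_r,1)>0 .
\]
An admissible pair $(K_s,j)$ has $s\le r$ if $j=1$. If $j\ge2$, it has $s+j\le r$, and so $c_\alpha(K_s,j)\le0$. Therefore no optimal pair in this range has $H$ complete, and $\alpha^*(F)=1-1/\tau$. In particular, the upper bound on $\alpha^*(F)$ is also attained by graphs with $\tau>r$.

\section{Concluding remarks}

Our results do not list the extremal graphs for every $F$ and $\alpha$. Between $1-1/r$ and $\alpha^*(F)$, the constant $c_\alpha(F)$ is a maximum over a family that may be infinite, and Lemma \ref{lcore} gives no explicit bound on the order of an optimal graph $H$.

\begin{problem}
Bound the order of $H$ in some optimal pair explicitly in terms of $F$ and $\alpha$.
\end{problem}

At $\alpha=1-1/r$, Theorem \ref{tmain} gives the second term asymptotically if $\sigma=1$ or $m=o(n^{3/2})$. In the remaining case it gives only the order of magnitude.

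\begin{problem}
Find the asymptotics of $\Lambda_{1-1/r}(n)-(1-1/r)n$ when $m$ is not $o(n^{3/2})$.
\end{problem}

\end{document}
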